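# Vertical diversity under disturbance with an arbitrary number of height levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a neutral plant community with rich-get-richer competition of strength $\beta$ and disturbance by stochastic resetting. Shishikura and Ohta found, for three height levels, a local maximum of the Hill numbers at intermediate disturbance in the limit $\beta\to\infty$. We prove, for any number $L\ge3$ of levels, that the threshold for this effect is of order $L^{-2}$. If $\beta L^2$ is small, every Hill number of the stationary state decreases monotonically with disturbance. If it is large, every Hill number has an intermediate maximum. For $L^{-2}\ll\beta\ll1$ this maximum is global, and for Hill orders at least one it exceeds the undisturbed diversity by a factor of order $\min(L\sqrt\beta,1/\sqrt\beta)$. For $\beta\to\infty$ it is global exactly below a critical Hill order, which tends to 2 as $L\to\infty$.

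## I. Introduction

Disturbance removes biomass from an ecosystem, but it can also make the ecosystem more diverse. The intermediate disturbance hypothesis (IDH) states that diversity is highest at a moderate level of disturbance [1,2]. Its generality is disputed [3], so models in which its range of validity can be determined are useful.

The hypothesis can also be posed for vertical diversity, the diversity of plant heights, where forest data show such a maximum [4]. Shishikura and Ohta [5] modelled this by identical agents on three height levels, with disturbance represented by stochastic resetting [6,7]. They solved the population dynamics at the temperatures $T=\beta^{-1}\to0$ and $T\to\infty$, finding a local maximum of the Hill numbers in the first limit and none in the second. The temperatures in between were explored numerically.

Related effects are known for a single particle. Pal obtained the steady state under resetting in a fixed inverted harmonic potential [8], and the entropy rate of a random walk on a network can be nonmonotonic in the resetting probability [9]. In the model of [5], by contrast, the potential moves with the mean height of the community.

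In this paper, we treat every $L\ge3$ and finite temperatures. We determine the order of the competition strength needed for a maximum, the order of the resulting gain in diversity, and the conditions under which the maximum at $T\to0$ is global, as IDH asserts. In particular, competition between neighboring levels need not be strong: any $\beta>0$ suffices once $L$ is large. To handle all Hill numbers together we use majorization, a standard ordering of communities by diversity [10,11].

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$. The constants in $O(\cdot)$ are also absolute.

## II. Model

Let $n=L-1\ge2$. Each of $N$ agents has a height $x_i\in\{0,\dots,n\}$, and the energy is

$$E(\boldsymbol x)=-\frac1{N-1}\sum_i\sum_{j\ne i}(x_i-x_j)^2 .$$

An agent makes each allowed move $x_i\to x_i\pm1$ at rate $\frac{1-r}{2}(1+e^{\beta\Delta E})^{-1}$, where $\Delta E$ is the change of energy. For the move $h-1\to h$ we have $\Delta E=-4(h-\frac12-m_i)$, where $m_i$ is the mean height of the other agents. Plants above the mean thus tend to grow, and those below it tend to fall behind.

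Disturbance resets each agent independently to height $0$ at rate $r\in[0,1]$. For $L=3$ this is the model of [5], with the heights shifted by one. We use the parameters

$$k=4\beta,\qquad \rho=\frac{2r}{1-r}.$$

## III. On population dynamics

### A. Equations for the densities

Let $Q_h$ be the density of height $h$ and $S_h=\sum_{j\ge h}Q_j$, so that $S_0=1$ and $S_L=0$. The mean height is $m=\sum_{h=1}^nS_h$. Put

$$p_h=1-q_h=\frac1{1+e^{-k(h-1/2-m)}} .$$

In the time unit $2/(1-r)$, the population dynamics for $N\to\infty$ reads

$$\dot S_h=p_hS_{h-1}+q_hS_{h+1}-(1+\rho)S_h,\qquad 1\le h\le n. \tag{1}$$

Its stationary solutions satisfy

$$p_hQ_{h-1}-q_hQ_h=\rho S_h . \tag{2}$$

In particular, $S_h\le S_{h-1}/(1+\rho)$.

### B. Densities in the stationary state

The stationary solution is unique. To see this, first freeze $m$. Then (2) is the balance equation of an irreducible chain and has one normalized solution, which is positive. Define

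$$(\mathsf My)_h=(1+\rho)y_h-p_hy_{h-1}-q_hy_{h+1},\qquad y_0=y_L=0.$$

The inverse of $\mathsf M$ is the Green function of a killed walk, so its entries are positive. Differentiation gives

$$(\mathsf M\partial_\rho S)_h=-S_h,\qquad (\mathsf M\partial_mS)_h=-kp_hq_h(Q_{h-1}+Q_h).$$

Hence $G(\rho,m)=\sum_{h\ge1}S_h$ satisfies $\partial_\rho G<0$ and $\partial_mG\le0$. The equation $m=G(\rho,m)$ therefore has exactly one root, which is smooth in $\rho$. With primes denoting $d/d\rho$ along this solution,

$$0<Y:=-m'\le-\partial_\rho G. \tag{3}$$

As $r$ goes from $0$ to $1$, $m$ decreases from $n/2$ to $0$. We denote the solution by $Q(r)$.

Let $\pi_h=e^{k(h-m)^2/2}$, so that $p_h\pi_{h-1}=q_h\pi_h$. We will use three properties of $Q$.

**(S1)** The ratio $Q_h/\pi_h$ is nonincreasing in $h$. Indeed, (2) gives $Q_{h-1}/\pi_{h-1}-Q_h/\pi_h=\rho S_h/(p_h\pi_{h-1})$.

**(S2)** Summing this identity gives

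$$Q_h=Q_n\frac{\pi_h}{\pi_n}+B_h,\qquad B_h=\rho\sum_{i=0}^{n-h-1}\frac{S_{h+i+1}}{p_{h+i+1}}\frac{\pi_h}{\pi_{h+i}} . \tag{4}$$

Each summand is nonincreasing in $h$, so $B_h\le B_l\le Q_l$ whenever $h\ge l$.

**(S3)** For $\rho>0$, the inequality $Q_h\ge Q_{h-1}$ implies $Q_{h+1}>Q_h$. Indeed, it gives $(p_h-q_h)Q_h\ge\rho S_h$, and then

$$q_{h+1}(Q_{h+1}-Q_h)=(p_{h+1}-q_{h+1})Q_h-\rho S_{h+1}>0 .$$

Thus every set $\{h:Q_h\le t\}$ is an interval, and the largest density is $Q_0$ or $Q_n$.

### C. Densities at $T\to0$

Fix $L$, and let $k\to\infty$ and $\rho\to\rho_\infty$. If $0<\rho_\infty<\infty$ and $z=1/(1+\rho_\infty)$, then

$$S_h\to sz^{h-1}\quad(1\le h\le n),\qquad s=\min\Big\{z,\ \frac1{2(1+z+\dots+z^{n-1})}\Big\}. \tag{5}$$

If $\rho_\infty=0$, then

$$Q_h\to0\quad(0<h<n). \tag{6}$$

To derive these limits, pass to a subsequence on which $Q$ converges. Suppose first that $\rho_\infty>0$. If $\lim m>1/2$, then $\rho S_1\le p_1\to0$, which forces $m\to0$, a contradiction. So $\lim m\le1/2$, $p_h\to1$ for $h\ge2$, and $S_h=zS_{h-1}$ in the limit. Moreover $\lim S_1\le z$, with equality if $\lim m<1/2$. This gives (5).

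If $\rho_\infty=0$, every interior $h$ has $p_{h+1}\to1$ or $q_h\to1$. In the first case (2) gives $p_{h+1}Q_h\le q_{h+1}+\rho\to0$. In the second it gives $q_hQ_h\le p_h\to0$. This proves (6).

### D. Relation to the finite community

As $N\to\infty$, the stationary empirical densities of the $N$-agent process converge in probability to $Q(r)$ in each of the following cases:

1. $r=0$;
2. $\rho>\tanh2\beta$, which includes every $r\ge1/3$;
3. $\beta L^2$ is below an absolute constant;
4. $L=3$.

The derivation is in Appendix D. Case 4 justifies, for all parameters, the self-averaging of the stationary state assumed in [5].

## IV. Diversity indexes

The Hill numbers [12] of the stationary state are

$$D_\alpha(r)=\Big(\sum_hQ_h(r)^\alpha\Big)^{1/(1-\alpha)},\qquad 0<\alpha\le\infty .$$

Here $D_1=e^{H}$, with $H$ the Shannon entropy, and $D_\infty=1/\max_hQ_h$. They are nonincreasing in $\alpha$, and strictly decreasing unless the nonzero densities are all equal. Also $D_\alpha(1)=1$.

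We write $P\succ Q$ if, for every $1\le j\le n$, the $j$ largest entries of $P$ have a strictly larger sum than the $j$ largest entries of $Q$. This implies $D_\alpha[P]<D_\alpha[Q]$ for all $\alpha$ [11]. Define the reference disturbance $r_*$ by $\rho_*=2\min(k,1)$.

**Result 1 (threshold).** There are absolute constants $c_1,C_1>0$ such that the following holds for every $L\ge3$.

- (a) If $\beta L^2\le c_1$, every $D_\alpha(r)$ is strictly decreasing on $[0,1]$.
- (b) If $\beta L^2\ge C_1$, there is $r_1\in[0,r_*)$ with $Q(r_1)\succ Q(r_*)$. Consequently every $D_\alpha(r)$ has a local maximum in $0<r<1$.

**Result 2 (gain).** There is an absolute constant $\beta_0>0$ such that, for $C_1L^{-2}\le\beta\le\beta_0$, one can take $r_1=0$. The global maximum of every $D_\alpha$ then lies in $0<r<1$. Moreover, uniformly in $1\le\alpha\le\infty$,

$$D_\alpha(0)\asymp\max\Big(1,\frac1{\beta L}\Big),\qquad \max_rD_\alpha(r)\asymp D_\alpha(r_*)\asymp\frac1{\sqrt\beta}. \tag{7}$$

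The gain $\max_rD_\alpha(r)/D_\alpha(0)$ is therefore of order $\min(L\sqrt\beta,1/\sqrt\beta)$. It reaches order $\sqrt L$ at $\beta\asymp1/L$.

For the last result, let $z_L$ be the positive root of $z+\dots+z^n=1/2$, and put $r_L=(1-z_L)/(1+z_L)$. Then $r_3=2\sqrt3-3$ is the point found in [5], and $r_L$ increases to $1/2$.

**Result 3 (strong competition).** Fix $L$ and let $T\to0$.

- (a) For $\alpha\ge1$, the limit of $D_\alpha(r)$ increases strictly on $(0,r_L]$ and decreases strictly on $[r_L,1]$.
- (b) There is $\alpha_L\in(2,3)$ with the following property. For $\alpha<\alpha_L$, the global maximizers of $D_\alpha$ stay away from $0$ and $1$, and the gain stays above a constant larger than $1$. For $\alpha>\alpha_L$, they tend to $0$ and the gain tends to $1$.
- (c) $\alpha_L\to2$ as $L\to\infty$.

We derive these results in turn. The longer estimates are in the appendixes.

### A. The absence of local maxima for small $\beta L^2$

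In Appendix A we show that, if $kL^2$ is below an absolute constant and $\rho>0$, then $Q_0>Q_n$ and

$$\sum_{h\in I}Q_h'<0\quad\text{for every nonempty proper set } I=\{h:Q_h\le t\}. \tag{8}$$

Let $t_1<t_2<\cdots$ be the distinct values of $Q_h$, and let $\varphi$ be smooth and strictly convex. Summation by parts gives

$$\frac{d}{d\rho}\sum_h\varphi(Q_h)=-\sum_i\Big[\frac{d\varphi}{dx}(t_{i+1})-\frac{d\varphi}{dx}(t_i)\Big]\sum_{h:\,Q_h\le t_i}Q_h'>0 .$$

The choices $\varphi=-x^\alpha$, $x\log x$ and $x^\alpha$ prove Result 1(a) for $\alpha<1$, $\alpha=1$ and $1<\alpha<\infty$. For $\alpha=\infty$, (S3) shows that $Q_0$ is the unique largest density, and (8) with $I=\{1,\dots,n\}$ gives $Q_0'>0$.

### B. The existence of a maximum for large $\beta L^2$

If $Q(r_1)\succ Q(r_*)$, then $D_\alpha(r_*)$ exceeds both $D_\alpha(r_1)$ and $D_\alpha(1)$. The maximum over $[r_1,1]$ is then attained in the interior, so it suffices to find $r_1$.

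Let $Q=Q(r_*)$ and $\omega=\min(\sqrt k,1)$. Appendix B shows that, for $\omega n\ge1$,

$$Q_h\ge\frac{e^{-36\omega h}}{3n},\qquad \max_hQ_h\le K\omega,\qquad \max_hQ_h\le1-\frac{\omega^2}{27}, \tag{9}$$

where $K\ge1$ is absolute. Write $Q_{(0)}\ge\dots\ge Q_{(n)}$ for the sorted entries. The first bound, applied to $Q_0,\dots,Q_i$, gives

$$Q_{(i)}\ge\frac{e^{-36\omega i}}{3n}. \tag{10}$$

Put $k_0=1/(64K^2)$, $\beta_0=k_0/4$ and $d_h=\min(h,n-h)$. We construct $P=Q(r_1)$ in three cases.

#### 1. The case $k\le k_0$

Take $r_1=0$, so that $P_h=P_0e^{-kh(n-h)/2}$. Let $\lambda=kn/4$ and $x=\omega n$. We may assume that $x$ is large, since $x^2\ge\beta L^2$. The entry $P_{(i)}$ lies at $d_h=\lfloor i/2\rfloor$, so

$$P_0e^{-\lambda i}\le P_{(i)}\le P_0e^{-\lambda\lfloor i/2\rfloor}.$$

Normalization then gives

$$\tfrac12(1-e^{-\lambda})\le P_0\le2(1-e^{-\lambda}). \tag{11}$$

Let $J=1/(4K\omega)\ge2$. The $j$ largest entries of $P$ sum to at least $(1-e^{-\lambda j})/2$, and those of $Q$ sum to at most $K\omega j$. The first bound exceeds the second at $j=J$, because $\lambda J=x/(16K)$ is large. By concavity it does so for all $0<j\le J$.

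For $i\ge J$ we use $\lfloor i/2\rfloor\ge i/3$ and $\omega i\ge1/(4K)$. By (10) and (11),

$$\frac{P_{(i)}}{Q_{(i)}}\le\frac32x^2\exp\Big[-\Big(\frac x{12}-36\Big)\omega i\Big]<1$$

for large $x$. Summing over $i\ge j$ gives the required inequality for $j>J$. Hence $P\succ Q$.

#### 2. The case $k>k_0$ and $n\ge n_0$

Here $n_0$ is a large absolute constant. Let $\vartheta=k_0/54$, so that $\max_hQ_h\le1-2\vartheta$ by (9). Choose $r_1$ so that the mean height of $P$ is $m=\lfloor\vartheta n\rfloor$. The mean height at $r_*$ is at most $\sqrt{2/k_0}$ (Appendix B), so $r_1<r_*$.

For $h\le m$, (S1) gives $P_h\le\pi_h/\pi_0\le e^{-kmh/2}$. For $h\ge m$, (S2) gives

$$P_h\le\frac{\pi_h}{\pi_n}+P_m\le e^{-km(n-h)/2}+e^{-km^2/2}.$$

Together these yield $P_h\le2e^{-km^2d_h/n}\le2e^{-cnd_h}$ for all $h$.

The total mass on the interior levels thus vanishes as $n\to\infty$, while $P_n\le m/n\le\vartheta$. For large $n_0$ we obtain $P_0>1-2\vartheta\ge Q_{(0)}$. For $i\ge2$ we also obtain $P_{(i)}\le2e^{-cni/3}<Q_{(i)}$, by (10). Hence $P\succ Q$.

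#### 3. The case $n<n_0$

By increasing $C_1$ we can make $k$ as large as we wish. Then $\rho_*=2$ and $m(r_*)<1/2$, and (5) gives $Q\to(2/3,2/9,\dots,3^{-n})$ as $k\to\infty$.

Choose $r_1<r_*$ so that $P$ has mean height $3/5$. The limits in (5) have mean at most $1/2$, so $r_1\to0$. By (6),

$$P\to\Big(1-\frac3{5n},0,\dots,0,\frac3{5n}\Big).$$

Since $1-3/(5n)\ge7/10>2/3$, the two limits satisfy $P\succ Q$. These are finitely many strict inequalities for finitely many $n$, so they persist for large $k$. This completes Result 1(b).

### C. The height of the maximum

The first case above proves the first part of Result 2. For (7), it suffices to bound $D_\infty$ from below and $D_1$ from above. We use the standard fact that a distribution on the nonnegative integers with mean $a$ satisfies

$$H\le1+\log(1+a). \tag{12}$$

At $r=0$, (11) gives $D_\infty\ge\frac12\max(1,1/\lambda)$. It also shows that the mean of $d_h$ is at most $2P_0\sum_dde^{-\lambda d}\le4/\lambda$. Each value of $d_h$ comes from at most two heights, so (12) gives $D_1\le2e(1+4/\lambda)$. This proves the first estimate in (7).

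At $r_*$, (9) gives $D_\infty\ge1/(K\sqrt k)$. Appendix C shows that $D_1(r)\le C/\sqrt k$ for every $r$ when $k\le1$. This proves the second estimate.

### D. Local and global maxima at $T\to0$

We use the limit (5), with $z=(1-r)/(1+r)$. The convergence is uniform on every interval $[\delta,1]$ with $\delta>0$. Note that $1/3<z_L\le(\sqrt3-1)/2$.

For $r\ge r_L$ we have $S_h=z^h$. The densities decrease with $h$, and the $j$ largest sum to $1-z^j$. Every $D_\alpha$ therefore decreases strictly with $r$.

For $r<r_L$ we have $m=1/2$ and $s<z$. The logarithmic derivative $\partial_z\log S_h$ increases strictly with $h\ge1$, and $\sum_{h\ge1}\partial_zS_h=0$. Hence $W_h=\sum_{j>h}\partial_zS_j>0$ for $1\le h<n$. For any sequence $f$, two summations by parts give

$$\sum_hf_h\,\partial_zQ_h=\sum_{h=1}^{n-1}(f_{h+1}-2f_h+f_{h-1})W_h. \tag{13}$$

The ratio $Q_h/Q_{h-1}$ equals $s(1-z)/(1-s)<z$ at $h=1$, equals $z$ for $1<h<n$, and equals $z/(1-z)>z$ at $h=n$. So $\log Q_h$ is convex and not affine, and the same is true of $Q_h^{\alpha-1}$ for $\alpha>1$. With these choices of $f$, (13) is positive, which means that $D_\alpha$ increases with $r$. For $\alpha=\infty$, the largest density $1-s$ decreases with $r$. This proves Result 3(a).

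Let $\widehat Q$ be the limiting state at $r_L$. Write $z=z_L$ and $y=z^n<1/2$. The equation for $z_L$ reads $3z-1=2zy$, and therefore

$$\sum_h\widehat Q_h^{\,2}=\frac{1-z+2zy^2}{1+z}=\frac12-\frac{zy(1-2y)}{1+z}<\frac12 .$$

Thus $D_2[\widehat Q]>2$. On the other hand, $\widehat Q_0^{\,3}\ge\big((3-\sqrt3)/2\big)^3>1/4$, so $D_3[\widehat Q]<2$. There is consequently a unique $\alpha_L\in(2,3)$ with $D_{\alpha_L}[\widehat Q]=2$.

By (6), $\limsup D_\alpha(r)\le2$ along any sequence with $T\to0$ and $r\to0$. By (6) and symmetry, $D_\alpha(0)\to2$. For $\alpha<\alpha_L$, the value $D_\alpha[\widehat Q]$ exceeds $2$. For $\alpha>\alpha_L$, part (a) shows that the limit of $D_\alpha(r)$ is at most $D_\alpha[\widehat Q]<2$ for all $r>0$. This proves Result 3(b).

Finally, as $L\to\infty$, $\widehat Q$ converges to the geometric distribution with ratio $1/3$. That distribution has $D_2=2$ and $D_\alpha<2$ for $\alpha>2$, which proves Result 3(c).

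### E. Finite communities

The relation $\succ$ is stable under small perturbations, and both $r_*$ and $r_L$ satisfy $\rho>\tanh2\beta$. Section III D therefore transfers the following conclusions to the exact stationary height distribution of the $N$-agent process, for all sufficiently large $N$:

- In the range of Result 2, every Hill number has its global maximum at an intermediate disturbance, and the lower bound on the gain holds.
- For $\alpha<\alpha_L$ and sufficiently small $T$, the global maximum of $D_\alpha$ is at an intermediate disturbance.
- For $L=3$, Result 1(b) holds.

## V. Concluding remarks

We have shown that the maximum of vertical diversity found in [5] occurs for every number of height levels, above a threshold $\beta\asymp L^{-2}$. The combination $\beta L^2$ measures the barrier between the understory and the canopy. When it is large, an undisturbed community collects in two thin layers. Disturbance lowers the mean height, and with it the barrier, which spreads the plants over many more levels. With three levels the gain is necessarily bounded, whereas for general $L$ it reaches order $\sqrt L$.

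The choice of index matters at strong competition. For the Shannon and Simpson indexes, the intermediate maximum is global for every $L$. For any $\alpha>2$, it is only local once $L$ is large.

Two questions remain open. We have not optimized $c_1$ and $C_1$, nor shown that a single critical value of $\beta$ lies between the two bounds for each $\alpha$. Also, Results 1–3 concern the unique stationary solution of (1). We do not claim that this solution attracts the dynamics outside the cases of Section III D.

## Appendix A: Response to disturbance for small $\beta L^2$

We prove (8) and $Q_0>Q_n$. Let $\varepsilon=kL^2\le1$. All ratios $\pi_j/\pi_h$ lie in $[1/2,2]$, so (S1) gives

$$Q_j\le2Q_h\quad(j\ge h). \tag{A1}$$

We first fix a small absolute constant $R$, and then take $\varepsilon$ small in terms of $R$.

### 1. The range $\rho L^2\le R$

Let $\eta=(k+\rho)L^2\le2R$. We have $p_h=\frac12+O(kL)$, so (2) and (A1) give $Q_{h-1}/Q_h=1+O(\eta/L)$. Hence

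$$Q_h=\frac{1+O(\eta)}L,\qquad S_h=\frac{L-h}L\,(1+O(\eta)). \tag{A2}$$

Put $\ell_h=Q_h'/Q_h$, $\delta_h=\ell_{h-1}-\ell_h$ and $\Delta=\max_h|\delta_h|$. Since $\sum_hQ_h\ell_h=0$, we have $|\ell_h|\le L\Delta$ and $Y\le L^2\Delta$. Differentiating (2) and subtracting $\ell_h$ times (2) gives

$$p_hQ_{h-1}\delta_h=S_h-kYp_hq_h(Q_{h-1}+Q_h)+\rho\sum_{j\ge h}Q_j(\ell_j-\ell_h).$$

Thus $\delta_h=2(L-h)+O(\eta L)+O(\eta\Delta)$. For small $R$ this forces $\Delta=O(L)$, and so

$$\delta_h=2(L-h)+O(\eta L).$$

For $h<n/2$, summation gives $\ell_h-\ell_{n-h}=(n-2h)L(1+O(\eta))>0$. Integrating from the symmetric state at $\rho=0$, we find $Q_h>Q_{n-h}$. In particular $Q_0>Q_n$, and the center of the interval $I$ in (8) is at least $n/2$.

Summing the $\delta_h$ and using $\sum_hQ_h'=0$ also gives

$$LQ_h'=(n-h)(n-h+1)-\frac{L^2-1}3+O(\eta L^2).$$

The main terms sum to zero over all $h$, so the errors do too. On an interval of $l$ sites with center at least $n/2$, the average of the main term is at most

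$$\frac{L^2-1}4+\frac{l^2-1}{12}-\frac{L^2-1}3=\frac{l^2-L^2}{12}.$$

Therefore, for $0<l<L$ and small $R$,

$$L\sum_{h\in I}Q_h'\le-\frac{l(L-l)(L+l)}{12}+O(\eta L^2)\min(l,L-l)<0 .$$

### 2. The range $\rho L^2\ge R$

From here on, constants may depend on $R$. Put

$$\theta_h=\frac k2\Big(h-\frac12-m\Big),\qquad S_h=F_h\exp\sum_{j=1}^h\Big(\theta_j-\frac k4\Big).$$

The stationary form of (1) becomes

$$F_{h-1}+F_{h+1}=2A_hF_h,\qquad A_h=(1+\rho)e^{-k/4}\cosh\theta_h .$$

The ratios $x_h=F_h/F_{h-1}$ satisfy $x_h=1/(2A_h-x_{h+1})$, with $x_L=0$.

Define $\cosh\kappa=1+\rho$ and $\cosh\kappa_-=(1+\rho)e^{-k/4}$. The latter is at least $1+\rho/2$ for small $\varepsilon$. Since $\log\cosh\theta_h\le k/8$, we have $\cosh\kappa_-\le A_h\le\cosh\kappa$. Also $\tanh\kappa_-\ge c/L$, so $\kappa-\kappa_-\le CkL$.

The recursion for $x_h$ is monotone in the $A_j$. For $j\ge h$, the ratio $F_j/F_h$ therefore lies between $\sinh[\kappa(L-j)]/\sinh[\kappa(L-h)]$ and the same expression with $\kappa_-$. These are comparable, because for $0<a\le L$

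$$0\le\log\frac{\sinh\kappa a}{\sinh\kappa_-a}\le(\kappa-\kappa_-)\Big(a+\frac1{\kappa_-}\Big)\le C\varepsilon .$$

The ratio of hyperbolic sines is at most $e^{-\kappa(j-h)}$. It is at least $1/(2e)$ when $j-h\le\min\{(L-h)/2,1/\kappa\}$. With $\xi=1+1/\kappa$, we conclude that

$$\sum_{j\ge h}(F_j/F_h)^2\asymp\min(L-h,\xi).$$

Moreover $2A_hx_h=1+x_hx_{h+1}\in[1,2]$, so $x_h\asymp1/(1+\rho)$.

Let $\gamma_h=-[\log(S_h/S_{h-1})]'$. Differentiating the recursion for $x_h$ and iterating gives

$$\gamma_h=2x_h\sum_{j\ge h}A_j'\Big(\frac{F_j}{F_h}\Big)^2-\frac{kY}2,\qquad \frac{A_j'}{A_j}=\frac1{1+\rho}+\frac{kY}2\tanh\theta_j. \tag{A3}$$

Put $\Gamma=\min(L,\xi)/(1+\rho)$. The derivative at frozen $m$ is given by (A3) with $Y=0$, and is at most $C\Gamma$. Hence (3) gives $Y\le CL^2\Gamma$, that is, $kY\le C\varepsilon\Gamma$. It follows that $(1+\rho)kY|\theta_j|\le C\varepsilon^2$, and so $A_j'\asymp1$.

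The first term of $\gamma_h$ is thus comparable to $\min(L-h,\xi)/(1+\rho)$. For small $\varepsilon$ we obtain

$$\gamma_h\le C\Gamma,\qquad g_h:=-\frac{S_h'}{S_h}=\sum_{j=1}^h\gamma_j\ge ch\Gamma. \tag{A4}$$

If $I=\{a,\dots,n\}$ with $a\ge1$, then $\sum_IQ_h'=-S_ag_a<0$, as required. Otherwise $n\notin I$, and every $h\in I$ has $Q_h<Q_n$.

Consider any $h<n$ with $Q_h\le Q_n$, and put $d=n-h$. By (A1), $S_j\ge(L-j)Q_n/2$. Inserting this in (4) gives

$$1\ge\frac{Q_h}{Q_n}\ge e^{-knd}\Big(1+\frac{\rho d^2}8\Big).$$

Since $e^{knd}\le1+2knd$, we obtain $d\le16kn/\rho\le16\varepsilon n/R$. For small $\varepsilon$ this excludes $h=0$, so $Q_0>Q_n$. Finally, (A1) gives $S_{h+1}\le2dQ_h$, and (A4) yields

$$Q_h'=-Q_hg_h+S_{h+1}\gamma_{h+1}\le Q_h\Gamma(-ch+Cd)<0 .$$

This completes the proof of (8).

## Appendix B: Densities at the reference disturbance

Here $\rho=2\omega^2$ and $\omega n\ge1$. We prove (9).

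**Mean height.** If $k\ge1$, then $S_h\le3^{-h}$ and $m<1/2$. If $k<1$, multiply (2) by $2h-1$ and sum over $h$. Using $p_{h+1}-q_h\le kh/2$ for $h\ge1$, we get

$$2k\langle h^2\rangle\le Q_0+\sum_{h\ge1}Q_h\big[(2h+1)p_{h+1}-(2h-1)q_h\big]\le k\langle h^2\rangle+2 .$$

Thus $\langle h^2\rangle\le2/k$ and $m\le\sqrt{2/k}$. In both cases $q_h/p_h\le e^{2\omega}$ and $p_h\ge1/9$.

**Lower bound.** Let $Z_h=Q_h+\omega S_h$. Equation (2) gives $Q_{h-1}\le e^{2\omega}Q_h+18\omega^2S_h$, so

$$Z_{h-1}=(1+\omega)Q_{h-1}+\omega S_h\le e^{36\omega}Z_h. \tag{B1}$$

Since $Z_0\ge\omega$, we have $Z_h\ge\omega e^{-36\omega h}$.

Next we show that $S_h\le2nQ_h$. This is clear for $h=n$. For $k\ge1$ it follows from $Q_{h-1}\ge2S_h$. For $k<1$ we use downward induction. If it holds at $h$, then (2) gives

$$p_hQ_{h-1}\ge\Big(\frac{q_h}{2n}+2k\Big)S_h\ge\frac{p_hS_h}{2n-1}.$$

The last step uses $p_h-q_h\le kn/2$ and $n^{-2}\le k$. Hence it holds at $h-1$. It follows that $Z_h\le3n\omega Q_h$, which is the first bound in (9).

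**Upper bounds.** The second bound is trivial for $k\ge1$. For $k<1$, (B1) gives $Q_0\le e^{36}Z_h$ for $0\le h\le1/\omega$. Averaging over these $h$ yields $Q_0\le2e^{36}\omega$.

By (S1), $Q_j\ge Q_n/e$ whenever $n-j\le\min\{1/(kn),n/2\}$. There are at least $1/(2kn)$ such sites, and their total mass is at most $4\langle h^2\rangle/n^2\le8/(kn^2)$. Hence $Q_n\le16e/n\le16e\omega$. By (S3), the second bound follows.

Finally, $1/27\le p_1/(1+\rho)\le S_1\le1/(1+2\omega^2)$. Since $\max_hQ_h\le\max(1-S_1,S_1)$, the third bound follows.

## Appendix C: Upper bound on the entropy

We show that $H\le\log(C/\sqrt k)$ for $k\le1$ and every $r$. Put $a=m\sqrt k$. If $a\le4$, this follows from (12), so assume $a>4$.

Consider the weights $e^{-ku(2\nu-u)/2}$ on the integers $0\le u<\nu$, or $0\le u\le\nu$, where $k\nu^2\ge16$. They lie between $e^{-k\nu u}$ and $e^{-k\nu u/2}$. Summing the geometric series shows that their normalized mean is at most $8/(k\nu)\le2/\sqrt k$.

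Let $l=\lfloor m\rfloor$. Using (4), split $Q$ into three parts.

1. The part $Q_h$ with $h\le l$. By (S1), its normalized mean is at most that of the above weights with $\nu=m$.
2. The part $Q_n\pi_h/\pi_n$ with $h>l$. In the variable $u=n-h$, it has exactly these weights with $\nu=n-m\ge m$.
3. The part $B_h$ with $h>l$. Denote its mass by $M$.

By (12), the first two parts have entropy at most $\log(C/\sqrt k)$ after normalization.

For $h\le m/2$, (S1) gives $Q_h\ge Q_le^{a^2/8-1/2}$. Summing over these $h$ yields $mQ_l\le2e^{1/2-a^2/8}$. By (S2) and Markov's inequality, $M\le tQ_l+m/t$ for every $t>0$. Therefore

$$M\le2\sqrt{mQ_l}\le4e^{-a^2/16}.$$

The normalized third part has mean at most $m/M$. The entropy of a mixture of three distributions exceeds their average entropy by at most $\log3$. Hence

$$H\le\log\frac C{\sqrt k}+M\log\Big(1+\frac aM\Big)\le\log\frac C{\sqrt k}+\sqrt{aM}.$$

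The last term is bounded by an absolute constant, which proves the claim.

## Appendix D: The limit of large $N$

**Case 1.** At $r=0$ the stationary law is proportional to $e^{-\beta E}$. The empirical density $Q$ has weight $\exp\{N[H(Q)+\frac k2\mathrm{Var}(Q)]+O(\log N)\}$. The function in brackets is strictly concave. Its maximizer satisfies $Q_h\propto\pi_h$, so it equals $Q(0)$.

For the other cases we use two known facts. The empirical density converges to the solution of (1) on finite time intervals [13]. Every limit point of its stationary laws is then an invariant measure of (1), supported on the closure of the recurrent set [14]. It thus suffices to show that $Q(r)$ is the only recurrent point.

Let tildes denote the stationary solution, and put $y_h=S_h-\tilde S_h$. Then

$$\dot y_h=p_hy_{h-1}+q_hy_{h+1}-(1+\rho)y_h+(p_h-\tilde p_h)(\tilde Q_{h-1}+\tilde Q_h). \tag{D1}$$

**Case 2.** Let $V=\max(\sum_hy_h^+,\sum_hy_h^-)$, where $y^\pm$ are the positive and negative parts. If $\sum_hy_h\ge0$, then $V=\sum_hy_h^+$ and $m\ge\tilde m$, so the last term of (D1) is nonpositive. The case $\sum_hy_h\le0$ is symmetric. Since

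$$p_{h+1}+q_{h-1}-1=p_{h+1}-p_{h-1}\le\tanh(k/2),$$

the upper right derivative of $V$ is at most $(\tanh2\beta-\rho)V$. Hence $V\to0$.

**Case 3.** By case 2 we may assume $\rho\le k$, so that $\tilde Q_h\le2/L$ by (A2). In the Euclidean norm, $|p_h-\tilde p_h|\le k\sqrt L\,\|y\|/4$. Also $1\le p_{h+1}+q_h\le1+k/4$. Equation (D1) then gives

$$\frac12\frac d{dt}\|y\|^2\le\Big(\cos\frac\pi L-1+\frac{5k}4\Big)\|y\|^2 .$$

The coefficient is negative when $kL^2$ is small.

**Case 4.** For $L=3$, (1) is a planar flow on a compact convex set. Its divergence is at most $-2(1+\rho)$, because $\partial_mp_h\le0$. Bendixson's criterion excludes periodic orbits. By the Poincaré–Bendixson theorem, the only recurrent point is the unique stationary solution.
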